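\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

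\begin{document}

\title[Rational maps from products of curves]{Rational maps from products of curves with genus quadratic in the gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_1,\ldots,C_n$ be curves with gonal maps of degrees $a_1,\ldots,a_n$ which do not factor. We show that $C_1\times C_2$ has degree of irrationality $a_1a_2$ once $g(C_i)\geq a_i^2/\sqrt3+4a_i+1$, and that the constant $1/\sqrt3$ is optimal. For every $n$, we show that $C_1\times\cdots\times C_n$ has degree of irrationality $a_1\cdots a_n$ once $g(C_i)\geq \frac32n^3a_i^2$.
\end{abstract}

\maketitle

\section*{Introduction}

Chen and Martin \cite{CM} studied dominant rational maps from a product of two curves to surfaces with $p_g=q=0$, with a view to the \textit{degree of irrationality}
\[ \irr(X)=\min\{\deg\varphi \mid \varphi\colon X\dashrightarrow \P^{\dim X}\text{ is dominant}\}. \]
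Let $f_i\colon C_i\to\P^1$ be \textit{gonal maps}, that is, maps of the least possible degree $a_i=\gon(C_i)$. Their product gives $\irr(C_1\times\cdots\times C_n)\leq a_1\cdots a_n$. We say that a map of curves \textit{does not factor} if it is not a composition of two maps of degree at least $2$. Suppose that $f_1$ and $f_2$ do not factor. By \cite[Theorem B]{CM}, a map of degree $k$ from $C_1\times C_2$ to a surface with $p_g=q=0$ has $k\geq a_1a_2$, provided that
\[ g(C_i)>(a_i-1)(\max\{k,a_i\}-1). \]
This determines $\irr(C_1\times C_2)$ when $g(C_i)$ exceeds roughly $a_i\cdot a_1a_2$. The bound is cubic, and the condition on each curve involves the other one. The extension to $n$ curves is posed as a problem in \cite[\S3]{CM}, and the survey \cite{Primer} asks about it for hyperelliptic curves.

Since then, Lee \cite{Lee} and Huang--Jiang--Yang \cite{HJY} have shown that every product of two elliptic curves has degree of irrationality $3$, extending examples of Yoshihara \cite{Yos}. Izadi, Martin, and Zhang \cite{IMZ} have proved that $\irr(\Sym^2C)=a^2$ for a very general $a$-gonal curve of genus at least about $\frac43a^2$.

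We first determine the asymptotically optimal genus bound for two curves.

\begin{Lthm}\label{thm:two}
Let $C_1,C_2$ be curves with gonal maps of degrees $a_1,a_2$ which do not factor, and suppose that
\[ g(C_i)\ \geq\ \frac{a_i^2}{\sqrt3}+4a_i+1\qquad\text{for } i=1,2. \]
Then every dominant rational map from $C_1\times C_2$ to a surface with $p_g=q=0$ has degree at least $a_1a_2$. In particular, $\irr(C_1\times C_2)=a_1a_2$.
\end{Lthm}

\noindent The constant $1/\sqrt3$ cannot be lowered. For every $a\geq6$, Example~\ref{ex:sharp} gives a curve $C$ of genus greater than $a^2/\sqrt3-2a$, with a gonal map of degree $a$ which does not factor, such that $\irr(C\times C)<a^2$. We do not claim that the linear term is optimal, and for very small gonalities the bound of \cite{CM} can be the better one.

Our second result treats any number of factors. The degrees to be excluded grow exponentially with $n$, but the genus we require is polynomial in $n$ and remains quadratic in the gonality.

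\begin{Lthm}\label{thm:many}
Let $C_1,\ldots,C_n$ be curves with gonal maps $f_1,\ldots,f_n$ of degrees $a_1,\ldots,a_n$ which do not factor. Let $\Lambda\geq1$, and suppose that
\[ g(C_i)\ \geq\ \left(1+\tfrac32n(n-1)^2\right)\Lambda\, a_i^2\qquad\text{for all } i. \]
Let $\varphi\colon C_1\times\cdots\times C_n\dashrightarrow Y$ be a dominant rational map of degree $k\leq\Lambda a_1\cdots a_n$ to a rationally connected variety. Then
\begin{enumerate}
\item[(i)] $\varphi$ factors through $\id\times\cdots\times f_i\times\cdots\times\id$ for some $i$;
\item[(ii)] $k$ is divisible by $a_1\cdots a_n$.
\end{enumerate}
In particular, taking $\Lambda=1$, we have $\irr(C_1\times\cdots\times C_n)=a_1\cdots a_n$.
\end{Lthm}

\noindent By Example~\ref{ex:sharp}, the exponent of $a_i$ is optimal for every $n\geq2$.

The proof of Theorem~\ref{thm:two} begins, as in \cite{CM}, with the vanishing of traces of holomorphic forms. We convert this vanishing into rational functions on $C_1$ and count their products by Castelnuovo's method. For Theorem~\ref{thm:many} we study curves moving in a product. If a curve contradicts the theorem, then forgetting a suitable coordinate makes its normal sheaf very positive. On the other hand, induction on $n$ and an estimate for Seshadri constants bound this positivity from above.

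\subsection*{Outline}
In \S1 we construct the sharpness example and establish the tools needed for Theorem~\ref{thm:many}. Both theorems are proved in \S2, and \S3 records what we leave open. We work over $\C$. Curves and surfaces are smooth, projective, and irreducible, except that subvarieties may be singular.

\section{Background}

For a curve $Z$ we write $\gamma(Z)=g(Z)-1$, where $g$ is the geometric genus. For a cover $Z\to Z'$ of degree $e$ we write $R(Z/Z')=2\gamma(Z)-2e\gamma(Z')$ for the total ramification. We use the Castelnuovo--Severi inequality \cite[VIII, Ex.~C-1]{ACGH} in the following form: if $\C(Z)$ is generated over $\C(Z')$ by a function of degree $a$, then
\begin{equation}\label{eq:CS}
\gamma(Z)\leq e\gamma(Z')+a(e-1),\qquad\text{that is,}\qquad R(Z/Z')\leq 2a(e-1).
\end{equation}

\subsection{Sharpness of the genus bounds}
Covers of elliptic curves are used in \cite[Example 1.2]{CM} to show what goes wrong when the gonal maps factor. They also give examples in which the gonal maps do not factor.

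\begin{example}\label{ex:sharp}
Let $a\geq6$ and $e=\lfloor a/\sqrt3\rfloor$, so that $2e\geq a$ and $3e^2<a^2$. Let $E$ be an elliptic curve with $\irr(E\times E)=3$ \cite{Yos}, let $M$ be a line bundle of degree $a$ on $E$, and let $C\subset E\times\P^1$ be a general member of $|M\boxtimes\cO(e)|$. The projections $\pi\colon C\to E$ and $f\colon C\to\P^1$ have degrees $e$ and $a$, and $\gamma(C)=a(e-1)$.

Both projections are simply branched, since the associated maps $E\to|\cO(e)|$ and $\P^1\to|M|$ are transverse to the discriminants. In a nontrivial factorization of a simply branched cover, the second map is \'etale. Hence $f$ does not factor. Neither does $\pi$, because $\pi_1(C)\to\pi_1(E)$ is surjective by the Lefschetz theorem. A nonconstant function on $C$ of degree less than $a\leq 2e$ cannot come from $E$. It would therefore generate $\C(C)$ over $\C(E)$, contrary to \eqref{eq:CS}. So $f$ is a gonal map, while
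\[ g(C)>\frac{a^2}{\sqrt3}-2a\qquad\text{and}\qquad \irr(C\times C)\leq 3e^2<a^2. \]
\end{example}

\subsection{Tools used in the proof of Theorem~\ref{thm:many}}
Fix a countable algebraically closed field $\Bbbk\subset\C$, and let $W$ be a smooth projective variety defined over $\Bbbk$. A complex point of $W$ is \textit{generic} if it lies in no proper closed subset defined over $\Bbbk$. An irreducible complex subvariety of $W$ is \textit{mobile} if it contains a generic point, in which case its very general point is generic. Equivalently, it is the fiber over a generic parameter of an irreducible family which is defined over $\Bbbk$ and dominates $W$. For an irreducible curve $Z\subset W$, set
\[ \nu(Z)=2\gamma(Z)-K_W\cdot Z. \]
This is the degree of the normal sheaf of the map from the normalization of $Z$ to $W$. If $Z$ is mobile, that sheaf is generically generated by global sections, so $\nu(Z)\geq0$. If $W=B\times X$ with $B$ a curve dominated by $Z$, then $\nu(Z)=R(Z/B)-K_X\cdot Z$.

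The first lemma controls the effect of forgetting a coordinate.

\begin{lemma}\label{lem:drop}
Let $f\colon C\to\P^1$ be a map of degree $a$ which does not factor. Let $Z\to Z'$ and $x\colon Z\to C$ be covers of degrees $e$ and $d$ such that $Z\to Z'\times C$ is birational onto its image. Let $Z''$ be the curve with function field $\C(Z')(f\circ x)$, and let $b=\deg(Z\to Z'')\leq a$. If $b<a$, then
\[ R(Z/Z')\ \leq\ 2d\gamma(C)-\frac{2d}{b}\bigl(\gamma(C)-a(e-1)\bigr). \]
\end{lemma}

\begin{proof}
We have $R(Z/Z')=bR(Z''/Z')+R(Z/Z'')$. The function $f\circ x$ has degree $ad/b$ on $Z''$, so the first term is at most $2ad(e/b-1)$ by \eqref{eq:CS}. It suffices to add to this the estimate
\begin{equation}\label{eq:partial}
R(Z/Z'')\leq\left(1-\frac1b\right)d\,\bigl(2\gamma(C)+2a\bigr).
\end{equation}
Let $W$ range over the components of $C\times_{\P^1}C$ other than the diagonal $\Delta_C$, so that $\sum W\cdot\Delta_C=2\gamma(C)+2a$. Similarly, let $Q$ be the divisor $Z\times_{Z''}Z-\Delta_Z$ on $Z\times Z$. Since $x$ is injective on a general fiber of $Z\to Z''$, no component of $Q$ maps into $\Delta_C$. Writing $(x\times x)_*Q=\sum m_WW$, we get
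\[ R(Z/Z'')=Q\cdot\Delta_Z\leq Q\cdot(x\times x)^*\Delta_C=\sum m_W\,(W\cdot\Delta_C). \]

Fix $W$, of degree $w$ over $C$, and a general $t\in\P^1$. Then $W$ defines a directed graph on $f^{-1}(t)$ with all in-degrees and out-degrees equal to $w$. Monodromy acts transitively on its vertices, and the graph is connected because $f$ does not factor. The edge connectivity of a connected vertex-transitive graph equals its valency \cite[Lemma 3.3.3]{GR}. The underlying graph has valency $w$ or $2w$, according as $W$ is symmetric or not, and equally many arcs enter and leave any set of vertices. So at least $w$ arcs leave every nonempty proper subset. A subset of size $b$ therefore contains at most $(b-1)w$ arcs.

Each of the $ad/b$ points of $Z''$ above $t$ determines such a subset. Counting the points of $Q$ above $t$ which map to $W$ gives $m_W\,aw\leq (ad/b)(b-1)w$. Thus $m_W\leq(1-1/b)d$, which proves \eqref{eq:partial}.
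\end{proof}

Next we bound $\nu$ from above in terms of the Seshadri constant of one fiber. When $X$ is a curve, this recovers the Castelnuovo--Severi inequality.

\begin{lemma}\label{lem:jets}
Let $L$ be an ample divisor on a smooth projective variety $X$ of dimension $m\geq1$. Let $Z\subset B\times X$ be an irreducible curve of degree $k\geq 1$ over the curve $B$, and let $\Gamma\subset X$ be a fiber of $Z\to B$ consisting of $k$ distinct points. Suppose that $\sum_{z\in\Gamma}\mult_zC\leq\tau\,L\cdot C$ for every irreducible curve $C\subset X$. Then
\[ \nu(Z)\leq(m+1)\,\tau\,L\cdot Z. \]
\end{lemma}

\begin{proof}
Fix a rational number $\tau'>\tau$. On the blow-up of $X$ along $\Gamma$, with exceptional divisor $E$, the class $\tau L-E$ is nef and $\tau'L-E$ is ample. Hence, for large and divisible $\mu$ and $s=\tau'\mu$, the sections of $sL$ separate $(\mu-1)$-jets along $\Gamma$.

Pull back the bundle of $(\mu-1)$-jets of $sL$ to the normalization $\widetilde Z$, and push it forward to a vector bundle $\mathcal P$ on $B$. Pushing forward does not increase the degree, so
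\[ \deg\mathcal P\leq\binom{\mu+m-1}{m}\,sL\cdot Z+\binom{\mu+m-1}{m+1}\,K_X\cdot Z. \]
The evaluation map $H^0(X,sL)\otimes\cO_B\to\mathcal P$ is generically surjective, and its image has nonnegative degree. Its cokernel therefore has length at most $\deg\mathcal P$.

We claim that a point of $\widetilde Z$ with ramification index $\rho$ over $B$ contributes at least $(\rho-1)\binom{\mu+m-1}{m+1}$ to this length. In formal coordinates the branch is $w\mapsto(t,x)=(w^\rho,\xi(w))$. It is enough to bound the length of the cokernel of
\[ \C[[t,x_1,\ldots,x_m]]\longrightarrow \C[[w]][u_1,\ldots,u_m]/(u)^\mu,\qquad P\longmapsto P(w^\rho,\xi(w)+u). \]
If $\xi'(0)\neq0$, the branch is smooth, and its conormal module $N^\vee$ embeds in the pullback of $\Omega_X$ with colength $\rho-1$. Filter the source by powers of the ideal of the branch and the target by powers of $(u)$. The graded maps $\Sym^jN^\vee\to\Sym^j\Omega_X$ are injective with colength $(\rho-1)\binom{j+m-1}{m}$, and summing over $j<\mu$ gives the claimed number exactly. For arbitrary $\xi$, reduce modulo a high power of $w$. The dimension of the cokernel is then upper semicontinuous in the coefficients of $\xi$, and the claim follows.

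Summing over $\widetilde Z$ gives $\binom{\mu+m-1}{m+1}\nu(Z)\leq\binom{\mu+m-1}{m}sL\cdot Z$, that is,
\[ (\mu-1)\,\nu(Z)\leq(m+1)\,\tau'\mu\,L\cdot Z. \]
Now let $\mu\to\infty$ and $\tau'\to\tau$.
\end{proof}

The next proposition supplies the Seshadri bound. Its first step is the method of Angehrn and Siu \cite{AS}, which was applied to measures of irrationality in \cite{CCZ}. Its second step is Viehweg's fiber product trick. The passage from families of singular divisors to positivity is in the spirit of \cite{EV,EKL,KS}. We use the standard properties of multiplier ideals from \cite[Chapter 9]{Laz}.

\begin{proposition}\label{prop:sesh}
Let $X$ be a smooth projective variety of dimension $m$ and $L$ an ample divisor, both defined over $\Bbbk$. Let $z_1,\ldots,z_r$ be distinct points of a mobile curve $C\subset X$. Suppose that $c\in\Q_{>0}$ satisfies
\[ (cL)^d\cdot V>r\,d^d \]
for every irreducible subvariety $V\supseteq C$, where $d=\dim V$. Then $\sum_j\mult_{z_j}C\leq mc\,L\cdot C$.
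\end{proposition}

\begin{proof}
\textit{Step 1. There is an effective $\Q$-divisor $\Delta\sim_\Q c'L$, with $c'\leq mc$, such that $\cJ(\Delta)$ vanishes at every $z_j$ but not along $C$.}

Suppose that $(X,\Delta)$ is log canonical at a general point of $C$, and that $V\supseteq C$ is a log canonical center of dimension $d$. At the start we take $\Delta=0$ and $V=X$. Fix a large and divisible integer $M$.

We first note that there are a dense open set $V^\circ\subseteq V_{\rm reg}$ and a rational $\delta\in(0,1)$ with the following property: if $u\in V^\circ$ and $D$ is an effective divisor with $\mult_u(D|_V)>Md$, then $(1-\delta)\Delta+\frac1MD$ is not klt at $u$. This is clear for $V=X$. Otherwise, take a divisor $E$ with log discrepancy $0$ and center $V$ on a log resolution. Above a general $u\in V$, choose a point of $E$ lying on no other boundary or exceptional component, at which $E\to V$ is smooth. There we have local coordinates $w,v_1,\ldots,v_d,\ldots$, where $E=\{w=0\}$ and the $v_i$ lift coordinates on $V$ at $u$. The equation of $D$ pulls back into $(w)+(v)^{Md+1}$. Consider the monomial valuation with weight $Md+1$ on $w$ and weight $1$ on each $v_i$. Its log discrepancy for $(1-\delta)\Delta+\frac1MD$ is at most $\delta(Md+1)\ord_E\Delta-1/M$, which is negative for small $\delta$.

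Choose a smooth affine pointed curve $(T,0)$ and maps $u_j\colon T\to V$ with $u_j(0)=z_j$ and $u_j(t)\in V^\circ$ for $t\neq0$. By the hypothesis on $(cL)^d\cdot V$, after shrinking $T$ there is a family of nonzero sections $\sigma_t\in H^0(V,McL)$, $t\in T$, with multiplicity greater than $Md$ at each $u_j(t)$ for $t\neq0$. Lift this family to $X$, add a fixed general section of $\mathcal I_V(McL)$, and call the resulting divisors $D_t$. By semicontinuity,
\[ \Delta'=(1-\delta)\Delta+\tfrac1MD_0 \]
is not klt at any $z_j$. Moreover, $D_0$ is a general member of a linear system with base locus $\{\sigma_0=0\}\subsetneq V$. By Bertini's theorem, near a general point of $C$ the non-klt locus of $\Delta'$ lies in $\{\sigma_0=0\}$.

If $\Delta'$ is klt at a general point of $C$, we are done. If not, multiply $\Delta'$ by its log canonical threshold along $C$, which is at most $1$. The new pair has a log canonical center $V'$ with $C\subseteq V'\subsetneq V$, and we repeat. There are at most $m$ rounds, and each adds at most $c$ to $c'$.

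\textit{Step 2.} Write $\Delta=\frac1MD$ with $D\in|Mc'L|$, for a new integer $M$. Let $T$ now be a resolution of the smallest $\Bbbk$-subvariety of $|Mc'L|$ containing $D$. Then $D$ corresponds to a generic point $y\in T$. Let $\mathbf\Delta$ be $\frac1M$ times the universal divisor on $T\times X$. Since $C$ is mobile, it contains a generic point $x$ of $X$ at which $\cJ(\Delta)$ is trivial. By the generic restriction theorem, forming $\cJ(\mathbf\Delta)$ commutes with restriction to $\{y\}\times X$ and to $T\times\{x\}$. In particular, $\mathbf\Delta|_{T\times\{x\}}$ is klt at $y$.

For $s\geq1$, let $\cJ_s$ be the multiplier ideal of the sum of the $s$ pullbacks of $\mathbf\Delta$ to $T^s\times X$. By subadditivity, its restriction to $\{(y,\ldots,y)\}\times X$ is contained in $\cJ(\Delta)^s$. By the product formula on $T^s\times\{x\}$ and the restriction theorem, it is trivial at $(y,\ldots,y,x)$.

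Choose $l$ with $lL$ very ample, and set $N_s=K_X+(\lceil sc'\rceil+1+ml)L$. For $A$ sufficiently ample on $T^s$, the sheaf $\cJ_s\otimes(A\boxtimes N_s)$ is relatively generated over $X$ and has no higher direct images on $X$. Its direct image is $0$-regular with respect to $lL$ by Nadel vanishing. So the sheaf is globally generated. Restricting to $\{(y,\ldots,y)\}\times X$, we obtain a section of $N_s$ which is nonzero at $x$ and vanishes to order at least $s$ at each $z_j$. Hence $s\sum_j\mult_{z_j}C\leq N_s\cdot C$, and we let $s\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:many}}

\subsection{Proof of Theorem~\ref{thm:two}}
Let $S$ be a surface with $p_g=q=0$. We call a dominant map $\varphi\colon C_1\times C_2\dashrightarrow S$ \textit{primitive} if both curves have positive genus and both projections are injective on a general fiber of $\varphi$. We first study a primitive map of degree $k$, with no further hypothesis on the curves. Write $g_i=g(C_i)$ and $\gamma_i=\gamma(C_i)$.

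For a general $s\in S$, let
\[ \varphi^{-1}(s)=\{(x_1,y_1),\ldots,(x_k,y_k)\},\qquad D_1=\sum x_j,\qquad D_2=\sum y_j. \]
Since $q(S)=0$, the linear system $|D_1|$ is independent of $s$. It is base-point free because each $x_j$ moves. Let $r=\dim|D_1|$. After blowing up $S$, the assignment $s\mapsto D_1$ is a morphism $\psi\colon S\to|D_1|$. Let $h(m)$ be the rank of the evaluation map
\[ \Sym^mH^0(K_{C_2})\longrightarrow H^0(mK_{C_2}|_{D_2}). \]
Riemann--Roch and Clifford's theorem give $h(1)\geq\min\{g_2,k/2\}$.

\begin{lemma}\label{lem:functions}
For $m\geq1$ we have $h^0(mD_1)-h^0((m-1)D_1)\geq h(m)$, and in particular $r\geq h(1)$. If $\psi(S)$ is a curve, then $r\geq h(1)+1$. Thus $r\geq2$ in all cases.
\end{lemma}

\begin{proof}
Fix a nonzero $\beta\in\bigwedge^2T_sS$ and lift it to $\beta_j\in T_{x_j}C_1\otimes T_{y_j}C_2$. Contracting with $\eta\in H^0(K_{C_2})$ gives vectors $v_j(\eta)\in T_{x_j}C_1=\cO(D_1)|_{x_j}$. For every $\omega\in H^0(K_{C_1})$ we have
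\[ \sum_j\omega(v_j(\eta))=\Tr_\varphi(\pr_1^*\omega\wedge\pr_2^*\eta)(\beta)=0, \]
since $p_g(S)=0$. By Serre duality, the $v_j(\eta)$ are the polar parts of a function $f_\eta\in H^0(D_1)$. The leading coefficients along $D_1$ of the products of $m$ such functions span a space of dimension $h(m)$. This proves the first assertion.

Suppose that $\psi(S)$ is a curve. Its normalization is $\P^1$. The curve $\{x\}\times C_2$ maps into the finite set of divisors in $\psi(S)$ containing $x$. Hence $\psi\circ\varphi=\pi\circ\pr_1$ for a map $\pi\colon C_1\to\P^1$, and $D_1$ is a fiber of $\pi$. For a covector $\alpha$ on $\P^1$ at $\psi(s)$,
\[ \sum_j\pi^*\alpha(v_j(\eta))=\bigl(\psi^*\alpha\wedge\Tr_\varphi(\pr_2^*\eta)\bigr)(\beta)=0, \]
since $q(S)=0$. The pullback of a function on $\P^1$ with a simple pole at $\psi(s)$ violates this relation. It is therefore independent of the constants and the $f_\eta$.
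\end{proof}

\begin{proposition}\label{prop:cast}
If $g_1\geq g_2\geq3$ and $C_2$ is not hyperelliptic, then $k^2\geq3\gamma_1\gamma_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:functions} and Riemann--Roch, $h^1((m-1)D_1)-h^1(mD_1)\leq k-h(m)$. Write $K=K_{C_2}$. By Max Noether's theorem, $k-h(m)=h^1(mK-D_2)-h^1(mK)$. Summing over $m\geq1$ and using Serre duality gives
\[ \gamma_1+2\ \leq\ \sum_{m\geq0}h^0(C_2,D_2-mK). \]
Write $k=2\mu\gamma_2+\epsilon$ with $0<\epsilon\leq2\gamma_2$. The terms with $m<\mu$ are nonspecial, and their sum is $\mu k-\mu^2\gamma_2=(k^2-\epsilon^2)/4\gamma_2$. The term with $m=\mu$ is at most $\epsilon/2+1$ by Clifford's theorem, and the remaining terms contribute at most $1$. Therefore
\[ \gamma_1\leq\frac{k^2}{4\gamma_2}+\frac\epsilon2-\frac{\epsilon^2}{4\gamma_2}\leq\frac{k^2}{4\gamma_2}+\frac{\gamma_2}4\leq\frac{k^2}{4\gamma_2}+\frac{\gamma_1}4.\qedhere \]
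\end{proof}

To reduce to primitive maps we will pass to quotient curves, so we need a version of the genus hypothesis which quotients inherit.

\begin{definition}
Let $u>0$. A curve $C$ is \textit{$u$-large} if for every cover $C\to C'$ of degree $m\geq1$, the number $v=u/m$ satisfies the following:
\begin{enumerate}
\item[(1)] if $C'$ is rational, then $v\leq1$;
\item[(2)] if $v>\sqrt3$, then $\gamma(C')\geq v^2/\sqrt3+4v$.
\end{enumerate}
In this situation $\gon(C)\geq u$, and $C'$ is $v$-large.
\end{definition}

A curve $C$ of gonality $a$ as in Theorem~\ref{thm:two} is $a$-large. Condition (1) is clear. If $v=a/m>\sqrt3$, then $m<a$. Since the gonal map does not factor, it generates $\C(C)$ over $\C(C')$. Then \eqref{eq:CS} and $a\geq v$ give
\[ \gamma(C')\geq\frac{\gamma(C)}m-a+v\geq a\left(\frac v{\sqrt3}-1\right)+5v\geq\frac{v^2}{\sqrt3}+4v. \]

\begin{proposition}\label{prop:small}
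Suppose that $\varphi$ is primitive and $C_1$ is $u$-large. Then $k\geq\sqrt3\,u$. If moreover $g_1,g_2\geq9$, then $k\geq2u$.
\end{proposition}

\begin{proof}
We may assume that $k<2u$. Factor the morphism given by $|D_1|$ as $C_1\to C\to\P^r$, where the first map has degree $m$ and the second is birational onto a curve of degree $\kappa=k/m$. Put $v=u/m$. Since $2\leq r\leq\kappa<2v$, the curve $C$ is not rational.

We begin with the second assertion. If $r\geq5$, then $v>\kappa/2>\sqrt3$ and $\gamma(C)>\kappa^2/(4\sqrt3)$. This contradicts Castelnuovo's bound $g(C)\leq\kappa^2/8$. So $\min\{g_2,k/2\}\leq r\leq4$, which gives $k\leq8$ and $r\geq k/2$. As $g_1\geq9$, Clifford's theorem shows that $D_1$ is a multiple of a $g^1_2$. Then $C$ is rational, a contradiction.

For the first assertion, suppose that $k<\sqrt3\,u$. As $C$ is not rational, $\kappa\geq3$. Thus $v>\kappa/\sqrt3\geq\sqrt3$ and
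\begin{equation}\label{eq:big}
\gamma(C)>\frac{\kappa^2}{3\sqrt3}+\frac{4\kappa}{\sqrt3}.
\end{equation}
Comparison with $\gamma(C)\leq\kappa(\kappa-3)/2$ shows that $\kappa\geq13$. We will contradict this in three steps.

\textit{Step 1. We have $r=2$.} Otherwise, project $C$ birationally to a nondegenerate curve of degree $\kappa$ in $\P^3$. By Halphen's theorem \cite[Chapter 3]{Harris}, an integral space curve of degree $\kappa$ on no quadric has $\gamma\leq\kappa(\kappa-3)/6$. So by \eqref{eq:big} our curve lies on a quadric. A ruling then gives $\gon(C)\leq\kappa/2<v$, which is impossible. Since $k\geq13$, Lemma~\ref{lem:functions} now shows that $g_2\leq2$, and that $\psi$ is generically finite if $g_2=2$.

Each point $x\in\P^2=|D_1|^\vee$ defines a line in $|D_1|$. Let $H_x\subset S$ be its preimage, and let $H$ be the class of these divisors. The divisor
\[ \mathcal X=\{(s,x)\mid x\in\psi(s)\}\subset S\times C_1 \]
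has class $H\boxtimes D_1$ and is finite and flat over $S$. Because $\varphi$ is primitive, $\mathcal X$ is integral and birational to $C_1\times C_2$ over $C_1$. Hence for general $x\in C$ the curve $H_x$ is integral, with normalization $C_2$. Let $G\geq g_2$ be its arithmetic genus.

\textit{Step 2. For general $x\in C$, the curve $H_x$ is smooth.} If $\psi(S)$ is a curve, this is generic smoothness. So suppose that $\psi$ is generically finite. By \cite[Theorem 4.1]{Hart}, a smooth curve of genus $G$ with self-intersection greater than $4G+5$ is birationally a section of a ruled surface. Since $q(S)=0<G$, we have $H^2\leq4G+5$. The branch divisor of $\psi$ thus has degree
\[ 2G-2+2H^2\leq10G+8. \]
Let $C^\vee\subset|D_1|$ be the dual of the plane model of $C$, and let $b$ be its coefficient in the branch divisor. The line defined by $x$ is a general tangent line of $C^\vee$. Apart from one simple tangency to $C^\vee$, it meets the branch locus transversally at general points. Riemann--Hurwitz for the map from $C_2$ to this line gives $G\leq g_2+b$. Consequently $b\deg C^\vee\leq10b+28$.

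On the other hand, the total ramification of the map $C\to\P^2$ is at most the difference $\kappa(\kappa-3)/2-\gamma(C)$ between the arithmetic and geometric genera. Pl\"ucker's formula and \eqref{eq:big} give
\[ \deg C^\vee\geq3\gamma(C)-\frac{\kappa^2}2+\frac{7\kappa}2>\frac{7\kappa}2>38. \]
Hence $b=0$ and $G=g_2$, as required.

\textit{Step 3. We have $\kappa\leq12$.} A form $\eta\in H^0(K_{C_2})$ defines a section of the relative canonical bundle of a resolution of $\mathcal X$ over $C_1$, and hence of
\[ \omega_{\mathcal X/C_1}=\bigl((K_S+H)\boxtimes D_1\bigr)|_{\mathcal X}. \]
Since $H^1(K_S\boxtimes\cO_{C_1})=0$, this section lifts to an element
\[ A_\eta\in H^0(K_S+H)\otimes H^0(D_1)=H^0(K_S+H)\otimes H^0(\P^2,\cO(1)). \]
Let $\ell\subset\P^2$ be a general line and set $S'=\{(s,x)\in S\times\ell\mid s\in H_x\}$. This is a smooth surface birational to $S$, fibered over $\ell$ in curves of genus $g_2$. The $A_\eta$ restrict to sections of
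\[ \omega=\omega_{S'/\ell}=\bigl((K_S+H)\boxtimes\cO(1)\bigr)|_{S'}. \]
Over each of the $\kappa$ points where $\ell$ meets the plane model of $C$, there is an isomorphism of the fiber with $C_2$ carrying every $A_\eta$ to $\eta$.

Suppose that $g_2=1$, and fix $\eta\neq0$. The direct image of $\omega$ is the Hodge bundle of the Jacobian fibration, and it has degree $\chi(\cO_S)=1$. So the Weierstrass coefficients $c_4,c_6$ of that fibration are forms of degrees $4$ and $6$ on $\ell$, and $A_\eta$ is a linear form. The functions $c_4/A_\eta^4$ and $c_6/A_\eta^6$ are not both constant, because the Jacobian fibration is nontrivial. Each takes a single value at our $\kappa$ points, so $\kappa\leq6$.

Suppose that $g_2=2$. Write $C_2$ as $y^2=P(1,t)$, with $P$ a binary sextic. Let $A_1,A_2$ be the sections attached to $dt/y$ and $t\,dt/y$. Their Wronskian $A_1\,dA_2-A_2\,dA_1$ along the fibers is a section $W$ of $\omega^3$. The section $W^2-P(A_1,A_2)$ of $\omega^6$ vanishes on our $\kappa$ fibers. It is not identically zero, since otherwise $(A_2/A_1,W/A_1^3)$ would map $S'$ dominantly to $C_2$. Intersecting its divisor with the nef class $H$ gives
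\[ \kappa H^2\leq6\,\omega\cdot H=6(2+H^2). \]
Here $H^2\geq2$, being the degree of a map from $C_2$ to a line. So $\kappa\leq12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We show by induction on $k$ that if $C_i$ is a $u_i$-large curve of positive genus for $i=1,2$, then a dominant map $\varphi\colon C_1\times C_2\dashrightarrow S$ has degree $k\geq u_1u_2$. The theorem is the case $u_i=a_i$.

Suppose first that $\varphi$ is not primitive. By symmetry, we may assume that a general $\{x\}\times C_2$ maps with degree $e>1$ onto its image. If the image is rational, then $e\geq\gon(C_2)$. The $k/e$ distinct first coordinates of a general fiber move in a linear system, since $q(S)=0$. So $k/e\geq\gon(C_1)$ and $k\geq u_1u_2$. Now suppose that the image has positive genus. By the theorem of de Franchis and the rigidity of homomorphisms of abelian varieties, $\C(C_2)$ has only countably many subfields of positive genus. So the same quotient $C_2\to C_2'$ occurs for a Zariski dense set of $x$, and $\varphi$ factors through $C_1\times C_2'$. As $C_2'$ is $(u_2/e)$-large, induction gives $k/e\geq u_1u_2/e$.

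Suppose next that $\varphi$ is primitive. If some $u_i\leq\sqrt3$, we apply the first assertion of Proposition~\ref{prop:small} to the other factor. Otherwise $\gamma_i\geq u_i^2/\sqrt3+4u_i>8$ for both $i$, and we may assume that $g_1\geq g_2$. If $C_2$ is hyperelliptic, then $u_2\leq2$ and the second assertion applies. If not, Proposition~\ref{prop:cast} gives $k^2\geq3\gamma_1\gamma_2\geq u_1^2u_2^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}
Let $C_i$, $f_i$, $a_i$, and $\Lambda$ be as in Theorem~\ref{thm:many}, with the $f_i$ defined over $\Bbbk$. For $J\subseteq\{1,\ldots,n\}$ write
\[ X_J=\prod_{j\in J}C_j,\qquad a_J=\prod_{j\in J}a_j, \]
and let $X$ be the full product. The induction requires a statement over an arbitrary base curve.

\begin{theorem}\label{thm:curves}
Let $B$ be a curve defined over $\Bbbk$. Let $Z\subset B\times X$ be a mobile curve which dominates each $C_i$ and has degree $k$ over $B$, where $1\leq k\leq\Lambda a_1\cdots a_n$. Then for some $i$ the curve $Z$ is a union of fibers of $\id_B\times\id\times\cdots\times f_i\times\cdots\times\id$. Moreover, $a_1\cdots a_n$ divides $k$.
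\end{theorem}

\begin{proof}
We use induction on $n$. The genus hypothesis passes to subproducts. Since $\Lambda\geq1$, we may assume the following for every proper subset $J$, the case $J=\emptyset$ being trivial:
\begin{itemize}
\item[$(*)$] if $B'$ is a curve defined over $\Bbbk$, then a mobile curve in $B'\times X_J$ which dominates every factor has degree at least $a_J$ over $B'$.
\end{itemize}

This extends to higher dimension. Let $I\neq\emptyset$ be disjoint from $J$, and let $V\subset X_I\times X_J$ be a mobile subvariety which dominates each $C_j$ for $j\in J$ and is generically finite onto $X_I$. We claim that
\begin{equation}\label{eq:degV}
\deg(V\to X_I)\geq a_J.
\end{equation}
Spread $V$ out to a family $\mathcal V$ over $\Bbbk$. The map $\mathcal V\to X_I\times X_J$ is smooth along a dense open subset $V^\circ$ of $V$. Let $B'\subseteq X_I$ be a general complete intersection curve. Since $\Bbbk$-points are Zariski dense in the parameter space, we may take $B'$ to be defined over $\Bbbk$. The preimage of $B'$ in $V$ has a component which meets $V^\circ$ and dominates $B'$ and each $C_j$. This component is mobile in $B'\times X_J$, because smoothness is preserved by base change. Now $(*)$ gives \eqref{eq:degV}.

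Let $d_j=\deg(Z\to C_j)$, and order the factors so that $a_nd_n$ is the largest of the numbers $a_jd_j$. Abbreviate $a=a_n$, $d=d_n$, and $\gamma=\gamma(C_n)$. Put $N=\{1,\ldots,n-1\}$. Let $Z'$ be the image of $Z$ in $B\times X_N$, and set
\[ e=\deg(Z\to Z'),\qquad k'=k/e,\qquad\lambda=k'/a_N. \]
By $(*)$ and the bound on $k$,
\begin{equation}\label{eq:lambda}
1\leq\lambda\leq\Lambda a/e.
\end{equation}
Define $b$ as in Lemma~\ref{lem:drop}, for the normalizations of $Z$ and $Z'$ and the map $f_n$. If $b=a$, then $Z$ is a union of fibers of $\id\times f_n$, and $a$ divides $e$. In this case $k'\leq\Lambda a_N$, so $a_N$ divides $k'$ by induction, and we are done.

Suppose that $b<a$. We have
\[ 0\leq\nu(Z)=e\,\nu(Z')+R(Z/Z')-2d\gamma. \]
By \eqref{eq:lambda} and $a\geq 2$, we also have $\gamma-a(e-1)>g(C_n)-\Lambda a^2\geq0$. Since $b\leq e$, Lemma~\ref{lem:drop} yields
\begin{equation}\label{eq:lower}
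\nu(Z')\ \geq\ \frac{2d}{e^2}\bigl(\gamma-a(e-1)\bigr)\ >\ 3n(n-1)^2\,\frac{\Lambda a^2d}{e^2}.
\end{equation}
If $n=1$, then $Z'=B$ and $\nu(Z')=0$, a contradiction. So assume that $n\geq2$.

Let $L=\sum_{j\in N}\pr_j^*f_j^*\cO(1)$ on $X_N$, and let $\Gamma\subset X_N$ be a very general fiber of $Z'\to B$. All points of $\Gamma$ are generic. We claim that every irreducible curve $C\subset X_N$ satisfies
\begin{equation}\label{eq:sesh}
\sum_{z\in\Gamma}\mult_zC\leq3(n-1)\lambda\,L\cdot C.
\end{equation}
Suppose that $C$ contains exactly $r\geq1$ points of $\Gamma$, so that $C$ is mobile. Let $V\supseteq C$ be an irreducible subvariety of dimension $p$, and let $J\subseteq N$ be the set of coordinates which are nonconstant on $V$. The $r$ points have the same image in $X_{N\setminus J}$. By $(*)$, the image of $Z'$ in $B\times X_{N\setminus J}$ has degree at least $a_{N\setminus J}$ over $B$. Therefore
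\[ r\leq k'/a_{N\setminus J}=\lambda a_J. \]
Choose $I\subseteq J$ with $|I|=p$ such that $V\to X_I$ is dominant. We may regard $V$ as a mobile subvariety of $X_I\times X_{J\setminus I}$. Since the summands of $L$ are nef, \eqref{eq:degV} gives
\[ L^p\cdot V\geq p!\,a_I\deg(V\to X_I)\geq p!\,a_J. \]
Using $\lambda\geq1$ and $3^pp!>p^p$, we obtain $(3\lambda L)^p\cdot V>rp^p$. Proposition~\ref{prop:sesh} now proves \eqref{eq:sesh}.

By our ordering of the factors, $L\cdot Z'=\sum_{j\in N}a_jd_j/e\leq(n-1)ad/e$. Lemma~\ref{lem:jets}, together with \eqref{eq:sesh} and \eqref{eq:lambda}, gives
\[ \nu(Z')\ \leq\ n\cdot3(n-1)\lambda\cdot\frac{(n-1)ad}e\ \leq\ 3n(n-1)^2\,\frac{\Lambda a^2d}{e^2}. \]
This contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We may assume that $Y$ is smooth and projective, and enlarge $\Bbbk$ so that $Y$ and $\varphi$ are defined over it. Let $y\in Y$ be generic. Then the $k$ points of $\varphi^{-1}(y)$ are generic in $X$. The kernels of the $d\pr_i$ at these points determine finitely many hyperplanes in $T_yY$. By deforming a very free curve through $y$, we find $\rho\colon\P^1\to Y$ and $o\in\P^1$ such that $\rho(o)=y$ and the derivative of $\rho$ at $o$ avoids these hyperplanes. After reparametrizing, we may assume that $o$ is transcendental over $\Bbbk(y)$.

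Pull back $\varphi$ along $\rho$ over the open set where $\varphi$ is finite and \'etale, and take the closure in $\P^1\times X$. The result is a union of irreducible curves whose degrees over $\P^1$ add up to $k$. Each contains a point $(o,z)$ with $z\in\varphi^{-1}(y)$, so it is mobile and dominates every $C_i$. By Theorem~\ref{thm:curves}, each degree is divisible by $a_1\cdots a_n$. This proves (ii). The same theorem shows that, for some $i$, the map $\varphi$ is constant on the fiber of $\id\times\cdots\times f_i\times\cdots\times\id$ through a generic point. It is then constant on a general fiber, which proves (i).
\end{proof}

\section{Further questions}

For two curves, Theorem~\ref{thm:two} and Example~\ref{ex:sharp} place the threshold at $a^2/\sqrt3+O(a)$. Curves of general moduli have genus linear in their gonality, so our results do not address the question about their products in \cite[\S3]{CM}.

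\begin{problem}
Determine the optimal lower order terms in Theorem~\ref{thm:two}.
\end{problem}

We have not been able to remove the dependence on $n$ from Theorem~\ref{thm:many}, and we do not know whether it is needed. Our proof loses one factor of $n$ in Lemma~\ref{lem:jets}, one in Proposition~\ref{prop:sesh}, and one in the bound on $L\cdot Z'$.

\begin{question}
Is there an absolute constant $c$ such that $\irr(C_1\times\cdots\times C_n)=a_1\cdots a_n$ whenever the gonal maps do not factor and $g(C_i)\geq c\,a_i^2$?
\end{question}

In the smallest genus, the problem is tied to abelian varieties. If $C$ has genus $2$ and Jacobian $J$, there is a map $C^{2m}\to J^m$ of degree $2^m$. So the equality $\irr(C^{2m})=4^m$ would imply that $\irr(J^m)\geq2^m$.

\end{document}
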